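# The Garden-Hose Model: Private Coins and Worst-Case Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the garden-hose model, two players compute a Boolean function by joining the ends of shared pipes and observing where the water comes out. We show that equality of $n$-bit strings has private-coin complexity $\Theta(\sqrt n/\log n)$. This answers two questions of Klauck and Podder: the complexity is not linear, and private coins can save pipes. We also show that the hardest function on $n+n$ bits requires $(1+o(1))\,2^n/n$ pipes, closing a gap of order $n$ left open by Buhrman, Fehr, Schaffner and Speelman. With error $\varepsilon$ the leading constant becomes $1-H(\varepsilon)$, for public and private coins alike. Both results rest on a way of storing a table in one player's connections, at optimal density, so that the other player can read it.

**Contents.** 1. Introduction. 2. Pipes and Wirings. 3. Forks and Tables. 4. Private Coins. 5. The Worst Case. 6. Disjointness of Small Sets. 7. Conclusion and Perspectives.

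## 1. Introduction

### 1.1. The Garden-Hose Model

The garden-hose model was introduced by Buhrman, Fehr, Schaffner and Speelman [BFSS13] to describe a family of attacks on quantum position verification. Alice and Bob share some pipes. Each player, knowing only their own input, joins pipe ends in pairs, and Alice attaches a tap. The water follows a path that alternates between Alice's connections and Bob's. The side on which it spills is the result, and the cost is the number of pipes.

Two features make it hard to save pipes. The computation has no memory, since the pipe in which the water flows is its entire state. It is also reversible, since two streams can never merge. On the other hand, a wiring of $s$ pipes holds about $\frac12 s\log s$ bits. We shall see that the players can use essentially all of them.

### 1.2. Randomness and Counting

Write $GH(f)$ for the deterministic complexity of $f$. Every function on $n+n$ bits satisfies $GH(f)\le 2^n+1$, while counting gives functions that need about $2^{n-1}/n$ pipes [BFSS13]. The equality function $\mathrm{EQ}_n$ has complexity $\Theta(n)$. The lower bound is due to Pietrzak (see [BFSS13]), and the constant in the upper bound was studied in [CSWX13].

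With public coins, equality needs only $O(1)$ pipes. Klauck and Podder [KP14] introduced private-coin protocols and placed equality between $\Omega(\sqrt n/\log n)$ and $O(n)$. Their list of open problems includes the following.

1. Is the private-coin complexity of equality $\Theta(n)$?
2. Is there any function whose private-coin complexity is smaller than its deterministic complexity?
3. How many distinct rows are there in the matrix of outcomes of all wirings of $s$ pipes?

They also suggest disjointness of $k$-element sets in a universe of size $k^2$ as a candidate for a quadratic lower bound.

### 1.3. Contributions

Our first main result is that the private-coin complexity of $\mathrm{EQ}_n$ is $\Theta(\sqrt n/\log n)$ (Theorem 4.2). This settles questions 1 and 2, with a separation slightly larger than quadratic. We complement it with two general statements. The separation is at most cubic, up to logarithmic factors (Proposition 4.3). Public coins can always be replaced by private ones at the price of a factor $O(\sqrt n)$ and a small increase in error (Proposition 4.4).

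Our second main result determines the worst-case complexity with its leading constant (Theorem 5.3). For deterministic protocols,
$$\max_f GH(f)=\frac{2^n}{n}\Big(1+\Theta\Big(\frac{\log n}{n}\Big)\Big).$$
Storing a column of the truth table on Bob's side would give leading constant $2$. We reach $1$ by letting both players store data on the same pipes.

We also answer question 3 exactly (Proposition 3.7), and show that the proposed disjointness function needs only $O(k\log^4k)$ pipes (Theorem 6.2).

Several ingredients come from other settings.

- Grouping the blocks of a table by their contents goes back to Lupanov [Lup58].
- Replacing a merge by a reversible traversal is in the spirit of Lange, McKenzie and Tapp [LMT00].
- Comparing a random row with a random column is the classical simultaneous-message protocol for equality [Amb96, BK97].
- The sampling arguments are due to Newman [New91] and to Babai and Kimmel [BK97].

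The new ingredients are the wirings of Proposition 3.4, Proposition 4.4 and Proposition 5.2.

### 1.4. Outline of the paper

Section 2 fixes the model and states the earlier results we use. Section 3 constructs the table lookup and shows that its size is optimal. Section 4 treats private coins, and Section 5 treats the worst case. Section 6, which depends only on Section 2, treats disjointness.

## 2. Pipes and Wirings

### 2.1. Basic Definitions

Logarithms are in base $2$, $H$ is the binary entropy function, and $[m]=\{1,\dots,m\}$.

**Definition 2.1.** Consider $s$ *pipes*, each with one end on Alice's side and one on Bob's side, and a *tap* on Alice's side. A *wiring* for Alice is a partial matching on her $s$ ends and the tap. A wiring for Bob is a partial matching on his $s$ ends. The edges of these matchings are called *hoses*.

Given wirings $\alpha,\beta$, the pipes and hoses form a graph of maximum degree two, in which the tap has degree at most one. So there is a unique maximal path starting at the tap. We put $\mathrm{out}(\alpha,\beta)=0$ if this path ends on Alice's side, which includes the case of an unattached tap. Otherwise we put $\mathrm{out}(\alpha,\beta)=1$.

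**Definition 2.2.** A *protocol* of size $s$ assigns wirings $\alpha(x)$ and $\beta(y)$ of $s$ pipes to the inputs $x$ and $y$. It computes $f$ if $\mathrm{out}(\alpha(x),\beta(y))=f(x,y)$ for all $x,y$. The least size of such a protocol is $GH(f)$.

In a *private-coin* protocol, $\alpha(x)$ and $\beta(y)$ are independent random wirings. In a *public-coin* protocol, they may depend on a common random string. The least sizes achieving error at most $\varepsilon$ on every input are written $GH^{\rm pri}_\varepsilon(f)$ and $GH^{\rm pub}_\varepsilon(f)$. We omit $\varepsilon$ when it equals $1/3$.

Clearly $GH^{\rm pub}_\varepsilon(f)\le GH^{\rm pri}_\varepsilon(f)\le GH(f)$. Throughout the paper we write
$$\lambda(s)=(s+1)\log\big(4(s+1)\big).$$

**Lemma 2.3.** *Each player has at most $2^{\lambda(s)/2}$ wirings of $s$ pipes.*

*Proof.* Consider a partial matching on $r\le s+1$ points. There are at most $2^r$ choices for the set of matched points, and at most $r^{r/2}$ ways of pairing them. ∎

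### 2.2. Earlier Results

**Theorem 2.4** ([BFSS13]; lower bound by Pietrzak). *One has $n\le GH(\mathrm{EQ}_n)\le 3n+1$.*

**Theorem 2.5** ([KP14]). *Let $t\ge2$ and $c\ge1$, and suppose $GH(f_i)\le c$ for all $i\in[t]$. The OR and the XOR of $f_1,\dots,f_t$ have complexity $O(tc)$. Their majority has complexity $O(tc\log^3t)$.*

We also use Hoeffding's inequality. The mean of $K$ independent $\{0,1\}$-valued variables exceeds its expectation by more than $\delta$ with probability at most $e^{-2\delta^2K}$, and the same bound holds for deviations below.

## 3. Forks and Tables

In this section we construct the component from which our main protocols are built. It sends the water to one of two fixed exits, according to a table known to one player and a query known to the other.

### 3.1. Forks

**Definition 3.1.** Fix three pipe ends, called the *entry*, *exit $0$* and *exit $1$*. Under given wirings, they form a *fork of value $b$* if none of them carries a hose and the maximal path starting at the entry ends at exit $b$.

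**Lemma 3.2** (Assembly). *Fix a binary decision tree with $t$ inner nodes and leaves labelled by bits. Assign to each inner node its own entry and two exits, and suppose that these ends and the tap are never used by the players' wirings. One can add at most $2t+1$ pipes, and hoses independent of the inputs, with the following property.*

*Suppose that each inner node on some branch is a fork whose value is the direction taken by that branch. Then the output is the label of the leaf of that branch.*

*Proof.* Two unused ends on the same side can be linked by a hose. Two unused ends on opposite sides can be linked by a new pipe and two hoses.

Link the tap to the entry of the root. If the $b$-child of a node is an inner node, link exit $b$ to the entry of that child. If the $b$-child is a leaf, leave exit $b$ open when it lies on the side prescribed by the label, and otherwise extend it by a new pipe. Each of these $2t+1$ operations uses at most one pipe. The water then passes through the forks of the branch in order and spills on the prescribed side. ∎

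Nothing is required of the nodes off the branch. This will matter in Section 5.

### 3.2. Storing and Reading a Table

**Definition 3.3.** Let $Q$ be a finite alphabet disjoint from $[M]$. An *$(M,Q)$-core* consists of two pipes $c^+$ and $c^-$ for every $c\in[M]\cup Q$. We use it together with three further pipes, the *leads* $\mathsf{in},\mathsf{ex}_0,\mathsf{ex}_1$.

For a word $w\in Q^M$, the *table wiring* $T(w)$ is a wiring of one side of the core. For each $v\in Q$, let $i_1<\dots<i_r$ be the positions at which $v$ occurs in $w$. The wiring contains the hoses
$$\{v^+,i_1^-\},\ \{i_1^+,i_2^-\},\ \dots,\ \{i_{r-1}^+,i_r^-\},\ \{i_r^+,v^-\},$$
or the single hose $\{v^+,v^-\}$ if $r=0$. We call this sequence the *line* of $v$.

For $i\in[M]$ and $\varphi:Q\to\{0,1\}$, the *reading wiring* $R(i,\varphi)$ is a wiring of the other side of the core and of the leads. It contains:

- the hose $\{\mathsf{in},i^+\}$;
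- the hose $\{j^-,j^+\}$ for every $j\in[M]$ with $j\ne i$;
- for each $b$ such that $\varphi^{-1}(b)=\{v_1,\dots,v_h\}$ is non-empty, the hoses
$$\{v_1^-,v_2^+\},\ \dots,\ \{v_{h-1}^-,v_h^+\},\ \{v_h^-,\mathsf{ex}_b\}.$$

In each wiring every end occurs at most once, so both are partial matchings. Either player may hold the table.

**Proposition 3.4** (Lookup). *Under $T(w)$ and $R(i,\varphi)$, the ends of the three leads on the table side form a fork of value $\varphi(w_i)$. The fork uses $2M+2|Q|+3$ pipes.*

*Proof.* Let $b=\varphi(w_i)$. Write $\varphi^{-1}(b)=\{v_1,\dots,v_h\}$ as in the definition, with $w_i=v_a$.

The water passes from $\mathsf{in}$ to $i^+$ and joins the line of $v_a$. Each later position $j$ on this line differs from $i$, so the reader returns the water from $j^-$ to $j^+$. The water therefore reaches the reader through $v_a^-$.

If $a<h$, it next enters $v_{a+1}^+$. The line of $v_{a+1}$ does not contain $i$, so the water traverses that whole line and returns through $v_{a+1}^-$. Repeating this, it reaches $v_h^-$ and then $\mathsf{ex}_b$. ∎

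For example, take $w=abac$, $i=1$ and $\varphi^{-1}(1)=\{a,c\}$. The water visits the pipes
$$\mathsf{in},\ 1^+,\ 3^-,\ 3^+,\ a^-,\ c^+,\ 4^-,\ 4^+,\ c^-,\ \mathsf{ex}_1 .$$

**Corollary 3.5.** *Suppose one player knows a string of $m$ bits and the other knows a position in it. There is a fork with $(2+o(1))\,m/\log m$ pipes whose value is the bit at that position.*

*Proof.* Cut the string into $M=\lceil m/\ell\rceil$ blocks of length $\ell=\lfloor\log m-2\log\log m\rfloor$, padding the last block. Take $Q=\{0,1\}^\ell$, so that $|Q|\le m/\log^2m$. The reader selects the block containing the position, and takes for $\varphi$ the appropriate coordinate projection. ∎

### 3.3. Optimality

Let $\mathrm{IND}_m(i,w)=w_i$, where Alice holds $i\in[m]$ and Bob holds $w\in\{0,1\}^m$.

**Theorem 3.6.** *One has $GH(\mathrm{IND}_m)=(2+o(1))\,m/\log m$.*

*Proof.* The upper bound follows from Corollary 3.5 and Lemma 3.2. Conversely, Bob needs $2^m$ different wirings, so the optimal size $s$ satisfies $\lambda(s)\ge2m$. For large $m$ the upper bound gives $s\le m$. Hence $s+1\ge2m/(\log m+3)$. ∎

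Let $G_s$ be the matrix $(\mathrm{out}(\alpha,\beta))_{\alpha,\beta}$ indexed by all wirings of $s$ pipes. Let $I(r)$ be the number of partial matchings on $r$ points.

**Proposition 3.7.** *For $s\ge1$, the number of distinct rows of $G_s$ is*
$$\begin{cases}s\,I(s-1)-s!!+2&\text{if $s$ is odd},\\[2pt] s\,I(s-1)-\frac s2\,(s-1)!!+1&\text{if $s$ is even}.\end{cases}$$

*Proof.* The wirings with an unattached tap give the zero row. The other $sI(s-1)$ wirings give non-zero rows, as Bob's empty wiring shows. For such a wiring, let $p$ be the pipe attached to the tap, and let $O$ be the set of pipes left open by Alice. If $O$ is empty, the row consists of ones.

Suppose $O$ is non-empty. Among Bob's wirings with one hose, exactly the hoses $\{p,o\}$ with $o\in O$ give output $0$. So the row determines $p$ and $O$ when $|O|\ge2$. It determines the unordered pair $\{p,o\}$ when $O=\{o\}$.

Now fix $o\in O$ and distinct $a,b\notin O\cup\{p\}$. Bob's wiring $\{p,a\},\{b,o\}$ gives output $0$ exactly when Alice joins $a$ to $b$. So the row determines Alice's remaining hoses.

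The only remaining way for two rows to coincide is to exchange $p$ and $o$ when $O=\{o\}$. This does preserve the row, since the output is then $0$ exactly when $p$ and $o$ lie on the same path.

Finally, $|O|\equiv s-1\pmod 2$. For odd $s$ there are $s!!$ wirings with $O$ empty. For even $s$ there are $s\,(s-1)!!$ wirings with $|O|=1$. The formula follows. ∎

## 4. Private Coins

We first determine the complexity of equality. We then compare private coins with the deterministic and public-coin models for arbitrary functions.

### 4.1. Equality

The following lemma is the sampling argument of Babai and Kimmel [BK97], stated for wirings.

**Lemma 4.1.** *Suppose $f$ has a private-coin protocol of size $s$ and error $1/3$, and let $K=\lceil200\lambda(s)\rceil$. There are wirings $\alpha_1(x),\dots,\alpha_K(x)$ and $\beta_1(y),\dots,\beta_K(y)$ of $s$ pipes such that $f(x,y)$ is the strict majority of the $K^2$ bits $\mathrm{out}(\alpha_i(x),\beta_j(y))$.*

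*Proof.* Fix $x$ and draw $K$ independent samples of $\alpha(x)$. For a fixed wiring $\beta$, the sample mean of $\mathrm{out}(\cdot,\beta)$ differs from its expectation by more than $1/20$ with probability at most $2e^{-K/200}$. Since $\lambda(s)\ge2$, we have
$$2^{\lambda(s)/2}\cdot2e^{-K/200}<1 .$$
By Lemma 2.3, some list of samples is therefore accurate to within $1/20$ for all $\beta$ at once. Choose such a list for each $x$, and symmetrically for each $y$.

Replace first Alice's distribution, and then Bob's, by the uniform distribution on the chosen list. Each replacement changes the acceptance probability by at most $1/20$. The error is then at most $1/3+1/10<1/2$. ∎

**Theorem 4.2.** *One has $GH^{\rm pri}(\mathrm{EQ}_n)=\Theta(\sqrt n/\log n)$. The upper bound is achieved by a protocol that always accepts equal inputs.*

*Proof.* Let $q=\lceil\sqrt{6n}\,\rceil$. Since $1-H(1/4)>1/6$, the Gilbert–Varshamov bound gives a code
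$$c:\{0,1\}^n\to\{0,1\}^{q\times q}$$
in which distinct codewords differ in at least a quarter of their entries.

Alice draws rows $i_1,\dots,i_4$ and Bob draws columns $j_1,\dots,j_4$, all uniformly and independently. Put
$$a_r=c(x)_{i_rj_r},\qquad b_r=c(y)_{i_rj_r}\qquad(r=1,\dots,4).$$
The bit $a_r$ is an entry of a $q$-bit string known to Alice, namely row $i_r$ of $c(x)$, at a position known to Bob. Likewise, $b_r$ is an entry of a $q$-bit string known to Bob, at a position known to Alice. By Corollary 3.5, each of these eight bits is the value of a fork with $O(q/\log q)$ pipes.

Take a decision tree that tests whether $a_r=b_r$ for all $r$. It has at most $255$ inner nodes. Give each inner node its own fork and apply Lemma 3.2. The resulting protocol has size $O(\sqrt n/\log n)$, and each wiring depends only on its owner's input and coins. If $x=y$, the protocol accepts. If $x\ne y$, it accepts with probability at most $(3/4)^4<1/3$.

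The matching lower bound is due to Klauck and Podder [KP14], who derive it from [NS96]. It also follows from Lemma 4.1. Distinct inputs $x$ must have distinct lists $(\alpha_i(x))_i$, so
$$n\le K\lambda(s)/2=O(\lambda(s)^2).$$
Thus $s\log s=\Omega(\sqrt n)$, which gives $s=\Omega(\sqrt n/\log n)$. ∎

### 4.2. General Comparisons

By Theorems 2.4 and 4.2, equality has deterministic complexity $\Theta(s^2\log^2s)$, where $s$ is its private-coin complexity. The gap is polynomial for every function, whatever the length of the inputs.

**Proposition 4.3.** *If $GH^{\rm pri}(f)\le s$ and $s\ge2$, then $GH(f)=O(s^3\log^5s)$.*

*Proof.* Lemma 4.1 writes $f$ as a majority of $O(s^2\log^2s)$ functions of complexity at most $s$. Apply Theorem 2.5. ∎

The row-and-column idea also applies to an arbitrary public-coin protocol, as is known for simultaneous messages. Here there is no referee to bring the two selected wirings together, so the players must do this with pipes.

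**Proposition 4.4.** *For $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ and $0<\delta<1$,*
$$GH^{\rm pri}_{\varepsilon+\delta}(f)=O\!\Big(\frac{\sqrt n}{\delta}\,\big(GH^{\rm pub}_\varepsilon(f)+1\big)\Big).$$

*Proof.* Take a public-coin protocol of size $s$ and error $\varepsilon$, and let $q=\lceil\sqrt{2n+1}/\delta\rceil$. Following Newman [New91], sample $q^2$ random strings. By Hoeffding's inequality and a union bound over the $4^n$ inputs, we can fix them so that, on each input, at most a fraction $\varepsilon+\delta$ of them cause an error. Index the corresponding deterministic protocols as $(\alpha_{ij},\beta_{ij})$ with $i,j\in[q]$.

The new protocol uses the following pipes:

- bundles $A_1,\dots,A_q$, each with pipes numbered $0,\dots,s$;
- bundles $B_1,\dots,B_q$ and $C$, each with pipes numbered $1,\dots,s$;
- one further pipe $F$.

Alice draws $i\in[q]$ and Bob draws $j\in[q]$, both uniformly.

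For every $j'$, Alice wires $A_{j'}$ according to $\alpha_{ij'}(x)$, with the end of pipe $0$ in the role of the tap. She joins the real tap to $F$, and joins $C[p]$ to $B_i[p]$ for each $p\in[s]$.

For every $i'$, Bob wires $B_{i'}$ according to $\beta_{i'j}(y)$. He joins $F$ to $A_j[0]$, and joins $A_j[p]$ to $C[p]$ for each $p\in[s]$.

The pipes $A_j[p]$, $C[p]$, $B_i[p]$ now act as one long pipe, from Alice's end of $A_j[p]$ to Bob's end of $B_i[p]$. These $s$ long pipes are wired by $\alpha_{ij}(x)$ and $\beta_{ij}(y)$. The water arrives at Alice's end of $A_j[0]$, which plays the tap. So the output is $\mathrm{out}(\alpha_{ij}(x),\beta_{ij}(y))$ for a uniform pair $(i,j)$. The size is $(2q+1)s+q+1$. ∎

**Remark 4.5.** Equality has constant public-coin complexity for every fixed positive error [KP14]. By Theorem 4.2, the factor $\sqrt n$ in Proposition 4.4 is therefore optimal up to a factor $O(\log n)$.

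## 5. The Worst Case

In this section $f$ is a function on $n+n$ bits and $N=2^n$. Theorem 3.6 gives a protocol of size $(2+o(1))N/n$, in which Bob stores his whole column of the truth table.

To gain another factor of two, we let each player store only half of their row or column, and we place both tables on the same pipes. A player cannot store and read on the same pipe ends. We therefore divide the tables into segments, and each player gives up one segment in order to read.

### 5.1. Encoding Blocks

**Definition 5.1.** An *$(\ell,Q,\varepsilon)$-code* consists of a randomised map $E:\{0,1\}^\ell\to Q$ and functions $\varphi_1,\dots,\varphi_\ell:Q\to\{0,1\}$ such that
$$\Pr[\varphi_e(E(u))\ne u_e]\le\varepsilon\qquad\text{for all }u\in\{0,1\}^\ell,\ e\in[\ell].$$

For $\varepsilon=0$ we use the identity map, with $Q=\{0,1\}^\ell$. For fixed $0<\varepsilon<1/2$ and $\eta>0$, and all large $\ell$, there are codes with
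$$\log|Q|\le(1-H(\varepsilon)+\eta)\,\ell.\tag{1}$$
These are the classical random access codes of Ambainis, Nayak, Ta-Shma and Vazirani [ANTV02]. We recall the argument.

Choose $\varepsilon'<\varepsilon$ with $H(\varepsilon')>H(\varepsilon)-\eta/2$. A random choice gives a set of $2^{(1-H(\varepsilon')+o(1))\ell}$ strings such that every string $v$ is within distance $\varepsilon'\ell$ of a member $\rho(v)$.

Let $g(u)=\sigma(u)\oplus z$, where $\sigma$ is a uniform cyclic shift and $z$ is an independent uniform string. For fixed $u$, the string $g(u)$ is independent of $\sigma$. Hence $g^{-1}(\rho(g(u)))\oplus u$ is a uniform shift of a string of weight at most $\varepsilon'\ell$. Each of its coordinates is therefore $1$ with probability at most $\varepsilon'$.

By Hoeffding's inequality and a union bound over the pairs $(u,e)$, some list of $O(\ell)$ maps $g$ gives error at most $\varepsilon$ for all of them. The encoding $E(u)$ records a uniform index into this list, together with $\rho(g(u))$ for the selected map $g$. This proves (1).

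### 5.2. Two Tables on the Same Pipes

**Proposition 5.2.** *Given an $(\ell,Q,\varepsilon)$-code, every $f$ has a private-coin protocol with error at most $\varepsilon$ and size at most*
$$\Big(1+\frac2n\Big)\frac N\ell+(2n+2)\,|Q|+O(n).$$
*If $E$ is deterministic, so is the protocol.*

*Proof.* Write $x=(x_1,x')$ and $y=(y_1,y')$, where $x_1,y_1$ are bits. Put $M=\lceil N/(2n\ell)\rceil$ and fix an injection
$$\{0,1\}^{n-1}\to[n]\times[M]\times[\ell],\qquad z\mapsto(\mathrm{seg}\,z,\ \mathrm{blk}\,z,\ \mathrm{pos}\,z).$$

*The data.* For a bit $a$ and $j\in[n]$, Bob forms a word $\mathrm{col}(a,j)\in Q^M$. Its $i$-th letter is $E(u)$, where $u_e=f((a,z),y)$ if $z$ has address $(j,i,e)$, and $u_e=0$ if that address is unused. Alice forms $\mathrm{row}(a,j)$ in the same way from the values $f(x,(a,z))$.

*The shared pipes.* Take $(M,Q)$-cores $P_1,\dots,P_n$, and two triples of leads $L_A$ and $L_B$. The players wire their sides of the cores as follows.

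- On $P_{\mathrm{seg}\,x'}$, Alice uses $R(\mathrm{blk}\,x',\varphi_{\mathrm{pos}\,x'})$ with the leads $L_A$. On every other $P_j$ she uses $T(\mathrm{row}(1-x_1,j))$.
- On $P_{\mathrm{seg}\,y'}$, Bob uses $R(\mathrm{blk}\,y',\varphi_{\mathrm{pos}\,y'})$ with the leads $L_B$. On every other $P_j$ he uses $T(\mathrm{col}(y_1,j))$.

Bob's ends of $L_A$ and Alice's ends of $L_B$ are never used by these wirings.

Suppose $\mathrm{seg}\,x'\ne\mathrm{seg}\,y'$. On $P_{\mathrm{seg}\,x'}$, Alice's reading wiring then faces a table wiring of Bob. By Proposition 3.4, Bob's ends of $L_A$ form a fork. Its value is $f((y_1,x'),y)$ with probability at least $1-\varepsilon$. Symmetrically, Alice's ends of $L_B$ form a fork, whose value is $f(x,(1-x_1,y'))$ with probability at least $1-\varepsilon$. The first of these values equals $f(x,y)$ if $x_1=y_1$. The second equals $f(x,y)$ if $x_1\ne y_1$.

*The exceptional case.* Add a separate lookup $D$ on a $(2M,Q)$-core. Bob stores the concatenation of $\mathrm{col}(0,\mathrm{seg}\,y')$ and $\mathrm{col}(1,\mathrm{seg}\,y')$. Alice reads position $x_1M+\mathrm{blk}\,x'$ with $\varphi_{\mathrm{pos}\,x'}$. If $\mathrm{seg}\,x'=\mathrm{seg}\,y'$, the value of $D$ is $f(x,y)$ with probability at least $1-\varepsilon$.

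*Choosing the case.* The predicates $\mathrm{seg}\,x'=\mathrm{seg}\,y'$ and $x_1=y_1$ are lookups in binary tables of lengths $n$ and $2$. By Proposition 3.4, they are the values of error-free forks with $O(n)$ pipes. Apply Lemma 3.2 to the following tree, which has five inner nodes:

- if $\mathrm{seg}\,x'=\mathrm{seg}\,y'$, output the value of $D$;
- otherwise, if $x_1=y_1$, output the value of $L_A$;
- otherwise, output the value of $L_B$.

The nodes $L_A$ and $L_B$ are reached only when they are forks, so the lemma applies. On each input exactly one encoded bit determines the output. The error is therefore at most $\varepsilon$.

The number of pipes is
$$n(2M+2|Q|)+(4M+2|Q|)+O(n).$$
Substituting $M\le N/(2n\ell)+1$ gives the stated bound. ∎

### 5.3. The Asymptotic Complexity

**Theorem 5.3.** *Let $f$ range over the Boolean functions on $n+n$ bits. Then*
$$\frac{2^n}{n}\Big(1+\frac{\log n-O(1)}{n}\Big)\le\max_fGH(f)\le\frac{2^n}{n}\Big(1+\frac{3\log n+O(1)}{n}\Big).$$
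*For every fixed $0<\varepsilon<1/2$, both $\max_fGH^{\rm pri}_\varepsilon(f)$ and $\max_fGH^{\rm pub}_\varepsilon(f)$ equal*
$$\big(1-H(\varepsilon)+o(1)\big)\,\frac{2^n}{n}.$$
*All the lower bounds hold for a fraction $1-o(1)$ of the functions.*

*Proof.* For the deterministic upper bound, apply Proposition 5.2 to the identity code with $\ell=\lfloor n-3\log n\rfloor$. Then $|Q|\le N/n^3$, so the size is at most $N/\ell+O(N/n^2)$, as required.

For the randomised upper bound, fix $\eta>0$ and use a code satisfying (1) with
$$\ell=\Big\lfloor\frac{n-3\log n}{1-H(\varepsilon)+\eta}\Big\rfloor .$$
Again $|Q|\le N/n^3$. The size is at most $(1-H(\varepsilon)+\eta+o(1))N/n$, and $\eta$ is arbitrary.

The lower bounds refine the count of [BFSS13]. By Lemma 2.3, there are at most $2^{N\lambda(s)}$ deterministic protocols of size $s$. These account for all smaller sizes too, since unused pipes can be added.

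Suppose $s+1\le N/(n-\log n+4)$. Since $n-\log n+4\ge n/2$, we have $\log(4(s+1))\le n-\log n+3$. Therefore
$$\lambda(s)\le N\,\frac{n-\log n+3}{n-\log n+4}\le N-\frac N{n+4}.$$
So at most a fraction $2^{-N^2/(n+4)}$ of the $2^{N^2}$ functions have complexity at most $s$. This proves the deterministic lower bound.

Finally, suppose $GH^{\rm pub}_\varepsilon(f)\le s$. Some value of the random string gives a deterministic protocol that errs on at most $\varepsilon N^2$ inputs. The number of such functions $f$ is thus at most
$$2^{N\lambda(s)+H(\varepsilon)N^2}.$$
If $s\le(1-H(\varepsilon)-\eta)N/n$, then $\lambda(s)\le(1-H(\varepsilon)-\eta/2)N$ for large $n$. These functions then form a fraction at most $2^{-\eta N^2/2}$ of all functions. As $GH^{\rm pub}_\varepsilon\le GH^{\rm pri}_\varepsilon$, both randomised statements follow. ∎

**Remark 5.4.** For position verification, these lower bounds concern garden-hose attacks only. General quantum attacks can use subexponential entanglement for every $f$ [ABMSV24].

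## 6. Disjointness of Small Sets

Let $\mathrm{DISJ}_{k,u}$ be the disjointness function on subsets of $[u]$ of size at most $k$, where $2\le k\le u$. We reduce it to a nearly linear number of short equality tests.

The reduction uses the standard unique-neighbour property of random graphs, as in [BMRV02]. It combines this with the fact that two majorities must meet, as in [UW87].

Given maps $h_1,\dots,h_d$ defined on $[u]$, say that $h_r$ *isolates* $z$ in $S$ if no other element of $S$ has the same image under $h_r$. Call $z\in S$ *good for $S$* if more than $d/2$ of the maps isolate it in $S$.

**Lemma 6.1.** *Let $d=\lceil\log u\rceil+2$. There are maps $h_1,\dots,h_d:[u]\to[2^{16}k]$ such that, in every set $S$ of size at most $k$, at least half of the elements are good for $S$.*

*Proof.* Choose the maps uniformly and independently. Fix $S$ of size $t\ge1$, and reveal the $td$ values $h_r(z)$, $z\in S$, one at a time. Call a value a *repeat* if it has already occurred for the same $r$. Conditionally on the past, each value is a repeat with probability at most $2^{-16}$.

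The number of pairs $(z,r)$ such that $h_r$ does not isolate $z$ is at most twice the number of repeats. If more than half of the elements of $S$ are not good, there are more than $td/4$ such pairs, and hence more than $td/8$ repeats. This has probability at most
$$2^{td}\,(2^{-16})^{td/8}=2^{-td}.$$
Summing over all $S$ gives at most $\sum_{t\ge1}u^t2^{-td}\le1/3$. ∎

**Theorem 6.2.** *One has $GH(\mathrm{DISJ}_{k,u})=O(k\log^2k\,\log^2u)$. In particular, $GH(\mathrm{DISJ}_{k,k^2})=O(k\log^4k)$.*

*Proof.* Fix maps as in Lemma 6.1, and let $L=\lfloor\log k\rfloor+1$. From her set $X$, Alice defines $X_1=X$, and obtains $X_{i+1}$ by deleting from $X_i$ the elements good for $X_i$. The size at least halves at each step, so $X_{L+1}$ is empty. Bob defines sets $Y_j$ from his set $Y$ in the same way.

For $i\in[L]$, $r\in[d]$ and $c\in[2^{16}k]$, let $a_{irc}$ be the element of $X_i\cap h_r^{-1}(c)$ if there is exactly one. Otherwise let $a_{irc}=u+1$. Define $b_{jrc}$ similarly from $Y_j$, with default value $u+2$.

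We claim that
$$X\cap Y\ne\emptyset\iff a_{irc}=b_{jrc}\ \text{ for some }i,j,r,c .$$
The default values differ, so any such equality exhibits a common element. Conversely, a common element $z$ is good for some $X_i$ and for some $Y_j$. Two strict majorities of $[d]$ intersect, so some $h_r$ isolates $z$ in both sets. For $c=h_r(z)$ we then have $a_{irc}=b_{jrc}=z$.

The right-hand side is an OR of $O(L^2dk)$ equality tests on $O(\log u)$ bits. Its negation is its XOR with the constant $1$, which needs one pipe. Theorems 2.4 and 2.5 give the bound. ∎

## 7. Conclusion and Perspectives

A wiring of $s$ pipes can store $(\frac12-o(1))s\log s$ bits, each of which the other player can read, and both players can store this much on the same pipes. These facts determine the private-coin complexity of equality up to a constant factor. They also determine the complexity of indexing and the worst-case complexity up to a factor $1+o(1)$.

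Two quantitative gaps remain in our results. The largest separation between private-coin and deterministic size lies between quadratic and cubic, up to logarithmic factors. The coefficient of $\log n/n$ in Theorem 5.3 lies between $1$ and $3$.

We have not addressed the communication complexity of the matrix $G_s$, which is also asked for in [KP14]. Nor do we prove a superlinear lower bound for an explicit function. Theorem 6.2 shows only that disjointness of small sets cannot provide a quadratic one.

## References

[ABMSV24] R. Allerstorfer, H. Buhrman, A. May, F. Speelman and P. Verduyn Lunel. Relating non-local quantum computation to information theoretic cryptography. *Quantum* 8, 2024. arXiv:2306.16462.

[Amb96] A. Ambainis. Communication complexity in a 3-computer model. *Algorithmica* 16, 1996.

[ANTV02] A. Ambainis, A. Nayak, A. Ta-Shma and U. Vazirani. Dense quantum coding and quantum finite automata. *Journal of the ACM* 49, 2002.

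[BFSS13] H. Buhrman, S. Fehr, C. Schaffner and F. Speelman. The garden-hose model. *ITCS*, 2013. arXiv:1109.2563.

[BK97] L. Babai and P. Kimmel. Randomized simultaneous messages: solution of a problem of Yao in communication complexity. *IEEE Conference on Computational Complexity*, 1997.

[BMRV02] H. Buhrman, P. B. Miltersen, J. Radhakrishnan and S. Venkatesh. Are bitvectors optimal? *SIAM Journal on Computing* 31, 2002.

[CSWX13] W. Y. Chiu, M. Szegedy, C. Wang and Y. Xu. The garden hose complexity for the equality function. arXiv:1312.7222, 2013.

[KP14] H. Klauck and S. Podder. New bounds for the garden-hose model. *FSTTCS*, 2014. arXiv:1412.4904.

[LMT00] K.-J. Lange, P. McKenzie and A. Tapp. Reversible space equals deterministic space. *Journal of Computer and System Sciences* 60, 2000.

[Lup58] O. B. Lupanov. A method of circuit synthesis. *Izvestiya VUZ, Radiofizika* 1, 1958.

[New91] I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters* 39, 1991.

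[NS96] I. Newman and M. Szegedy. Public vs. private coin flips in one round communication games. *STOC*, 1996.

[UW87] E. Upfal and A. Wigderson. How to share memory in a distributed system. *Journal of the ACM* 34, 1987.
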